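\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\SS}{\mathbb{S}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\AdS}{AdS}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cd}{cd}
\newcommand{\sca}[2]{\langle #1 \,|\, #2\rangle}
\newcommand{\cone}{\widehat{\Lambda}}

\begin{document}

\title[Quasi-Fuchsian AdS representations: a short proof]
{A short proof that deformations of Fuchsian AdS representations are quasi-Fuchsian}
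\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free Gromov hyperbolic group of cohomological dimension at least $n\geq2$. A theorem of T.~Barbot asserts that the Anosov representations of $\Gamma$ into $\SO_0(2,n)$ fill entire connected components of the space of representations. Its core is the acausality of the achronal limit set in the Einstein universe.

We give a short proof of both statements. A one-line computation in anti-de Sitter space shows that the logarithm of the matrix norm defines a roughly geodesic pseudo-metric on $\Gamma$. Gromov's inequality for this pseudo-metric becomes an ultrametric inequality, up to a constant, for the scalar product on the limit set. Acausality and the Anosov property follow by linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\geq2$. For a finitely generated group $\Gamma$, we write $\Rep(\Gamma,\SO_0(2,n))$ for the quotient of $\Hom(\Gamma,\SO_0(2,n))$ by conjugation. Suppose first that $\Gamma$ is a torsion-free cocompact lattice of $\SO_0(1,n)$. A representation into $\SO_0(2,n)$ is called \emph{Fuchsian} when it is faithful, discrete, and takes values in a standard copy of $\SO_0(1,n)$. It is called \emph{quasi-Fuchsian} when it is faithful, discrete, and preserves an acausal $(n-1)$-sphere in the boundary $\Ein_n$ of the anti-de Sitter space $\AdS_{n+1}$. The following result is due to G.~Mess \cite{Mess} for $n=2$ and to T.~Barbot \cite{Barbot} in general.

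\begin{theo}\label{thm:main}
A connected component of $\Rep(\Gamma,\SO_0(2,n))$ which contains a Fuchsian representation consists of quasi-Fuchsian representations. In particular, all its elements are faithful and discrete.
\end{theo}

Barbot deduces it from a statement on the Anosov representations of F.~Labourie \cite{Labourie} and O.~Guichard and A.~Wienhard \cite{GW}. Throughout, \emph{Anosov} means Anosov with respect to the stabilizer of an isotropic line, that is, $(\SO_0(2,n),\Ein_n)$-Anosov.

\begin{theo}[{\cite[Theorem 1.2]{Barbot}}]\label{thm:closed}
Let $\Gamma$ be a torsion-free Gromov hyperbolic group with cohomological dimension $\cd\Gamma\geq n$. The set of Anosov representations is open and closed in $\Hom(\Gamma,\SO_0(2,n))$, hence in $\Rep(\Gamma,\SO_0(2,n))$.
\end{theo}

\begin{remark}
The absence of torsion is implicit in the statement of \cite{Barbot}. Indeed $F_2\times\ZZ/2\ZZ$ has infinite cohomological dimension, and it has Anosov representations which deform to the trivial one. Since the Anosov property can be tested on a subgroup of finite index, the theorem extends at once to virtually torsion-free hyperbolic groups of virtual cohomological dimension at least $n$.
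\end{remark}

A limit of Anosov representations preserves, up to finite index, a sphere which is a priori only achronal: it might contain lightlike segments. The central point is to exclude them.

\begin{theo}[{\cite[Theorem 1.4]{Barbot}}]\label{thm:acausal}
Let $\Gamma$ be as in Theorem~\ref{thm:closed}. Let $\rho:\Gamma\to\SO_0(2,n)$ be faithful and discrete, and assume that it preserves an achronal sphere $\Lambda\subset\Ein_n$ which is not purely lightlike. Then $\Lambda$ is acausal and $\rho$ is Anosov.
\end{theo}

This covers all \emph{GHC-regular} representations of hyperbolic groups, that is, the holonomies of globally hyperbolic spatially compact AdS spacetimes: their Cauchy hypersurfaces are closed aspherical $n$-manifolds, so that $\cd\Gamma=n$. The assumption that $\Lambda$ is not purely lightlike turns out to be automatic (Lemma~\ref{lem:notpure}).

The purpose of this paper is to give a simpler proof of these three theorems. In \cite{Barbot}, the cosmological time and the Gauss map of its level sets are used to show that $\Lambda$ contains no \emph{crown}, a certain lightlike quadrilateral. A renormalization argument then proves that the convex core is compact, and the Hilbert metric of the core rules out lightlike segments. The Anosov property finally comes from the theorem of Barbot and Q.~M\'erigot \cite{BM}. J.~Beyrer and F.~Kassel \cite{BK} have extended the results to $\mathrm{PO}(p,q+1)$. Their proof also rests on crowns and convex projective geometry, applied to an invariant graph which is provided in general by the solution of the asymptotic Plateau problem \cite{SST}.

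We use none of these tools. The group acts cocompactly on an achronal hypersurface $S$, on which the scalar product $|\sca{x}{\rho(\gamma)x}|$ is comparable to the matrix norm $\|\rho(\gamma)\|$. Along the curves of $S$ lying above the geodesic rays from the origin of $\HH^n$, one has the evident inequality
\[
|\sca{c(s)}{c(t)}|\leq\cosh(s-t).
\]
It implies that the pseudo-metric $\log\|\rho(\alpha^{-1}\beta)\|$ on $\Gamma$ is roughly geodesic. Hence this pseudo-metric is Gromov hyperbolic, which reads at infinity
\begin{equation}\label{eq:ultra}
|\sca{\xi}{\zeta}|\leq C\max\big(|\sca{\xi}{\eta}|,\,|\sca{\eta}{\zeta}|\big)
\qquad(\xi,\eta,\zeta\in\Lambda).
\end{equation}
By \eqref{eq:ultra}, a lightlike segment in $\Lambda$ could always be prolonged inside $\Lambda$, which is absurd. The same rough geodesics give the exponential gap between singular values that characterizes Anosov representations.

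Several ingredients are borrowed. The closest earlier work is that of O.~Glorieux and D.~Monclair \cite{GM}. For groups \emph{already known} to be convex cocompact, they treat the scalar product as a coarse distance and prove a weak triangle inequality on the limit set, of the same type as \eqref{eq:ultra}. What we add is that this inequality can be obtained first, from rough geodesics, and that it forces acausality. Gromov products built from matrix norms are studied in connection with Anosov representations in \cite{Tsouvalas}. The invariance of hyperbolicity among roughly geodesic spaces is standard (see the appendix of \cite{BHM}). The hypersurface $S$ is built with Geroch's volume functions \cite{Geroch}; cocompact actions on such hypersurfaces are also the starting point of \cite{BK}. The description of the invisible domain and the plan of Section~\ref{sec:limits} follow \cite{Barbot}. In that section we shorten one step by degenerating to a Levi subgroup, in the spirit of the reduction to reductive limits in \cite{BK}.

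The results we quote without proof are general facts on hyperbolic groups, Lie groups, dimension theory and Anosov representations. They are listed in Sections~\ref{sub:groups} and~\ref{sub:anosov}.

\section{Preliminaries}

\subsection{Anti-de Sitter space and its conformal model}
We write $\RR^{2,n}=\CC\times\RR^n$, with scalar product
\[
\sca{(z,a)}{(z',a')}=-\operatorname{Re}(z\bar z')+a\cdot a'.
\]
The symbol $\|\cdot\|$ denotes the Euclidean norm and the associated operator norm. Thus $|\sca{x}{y}|\leq\|x\|\,\|y\|$, and $\|g^{-1}\|=\|g\|\geq1$ for $g\in\SO_0(2,n)$. The space $\AdS_{n+1}$ is the quadric $\{\sca{x}{x}=-1\}$. The space $\Ein_n$ of isotropic half-lines is identified with $\SS^1\times\SS^{n-1}\subset\CC\times\RR^n$.

Let $\DD^n=\{p=(a,h)\in\SS^n \mid h>0\}$ be the upper hemisphere, with boundary $\SS^{n-1}$, and let $d$ be the spherical distance. The map
\[
X:\RR\times\DD^n\to\AdS_{n+1},\qquad X(\theta,p)=\tfrac1h(e^{i\theta},a),
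\]
is the universal covering. The pulled back metric is $h^{-2}(-\mathrm d\theta^2+\mathrm ds^2)$, where $\mathrm ds^2$ is the round metric, and $\theta$ increases towards the future. We have
\begin{equation}\label{eq:product}
\sca{X(\theta,p)}{X(\theta',p')}=\frac{\cos d(p,p')-\cos(\theta-\theta')}{hh'}-1.
\end{equation}

\subsection{Achronal spheres}
\begin{defi}
An \emph{achronal sphere} is a set
\[
\Lambda=\{\xi_v:=(e^{if(v)},v)\mid v\in\SS^{n-1}\}\subset\Ein_n,
\]
where $f:\SS^{n-1}\to\RR$ is $1$-Lipschitz. It satisfies
\[
\sca{\xi_v}{\xi_w}=\cos d(v,w)-\cos(f(v)-f(w))\leq0 .
\]
It is \emph{acausal} if this inequality is strict whenever $v\neq w$. It is \emph{purely lightlike} if $f(v)-f(-v)=\pi$ for some $v$.
\end{defi}

We denote by $\cone=\RR_{\geq0}\Lambda$ the closed cone over $\Lambda$. A linear map \emph{preserves} $\Lambda$ if it maps $\cone$ onto itself. We will use repeatedly that achronal spheres are maximal.

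\begin{lemma}\label{lem:max}
An isotropic vector $x$ such that $\sca{x}{\xi}\leq0$ for all $\xi\in\Lambda$ belongs to $\cone$.
\end{lemma}

\begin{proof}
Write $x=r(e^{i\theta},v)$ with $r\geq0$ and $v\in\SS^{n-1}$. The number $\sca{x}{\xi_v}=r\big(1-\cos(\theta-f(v))\big)$ is nonpositive only if $x=r\xi_v$.
\end{proof}

\subsection{Facts on groups}\label{sub:groups}
\emph{From now on, $\Gamma$ is a torsion-free Gromov hyperbolic group with $\cd\Gamma\geq n$.} In particular it is not cyclic. We fix a finite generating set, with word length $|\gamma|$. We need the following classical facts.

\begin{itemize}
\item[(G1)] A group acting freely and properly, but not cocompactly, on a contractible $n$-manifold has cohomological dimension less than $n$. Hence every free and proper action of $\Gamma$ on such a manifold is cocompact. Moreover, finite index subgroups of $\Gamma$ have the same cohomological dimension as $\Gamma$ \cite[VIII.8.1 and VIII.3.1]{Brown}.
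\item[(G2)] Triangles in $\Gamma$ whose sides are quasi-geodesics with given constants are uniformly slim: each side lies within bounded distance of the union of the other two \cite[III.H.1.8]{BH}.
\item[(G3)] Nilpotent subgroups of $\Gamma$ are cyclic. A nontrivial element fixes exactly two points of $\partial_\infty\Gamma$. This boundary is infinite, and every finite index subgroup acts minimally on it \cite[Chapter 8]{GH}.
\item[(G4)] The boundary $\partial_\infty\Gamma$ has topological dimension $\cd\Gamma-1$ \cite[Corollary 1.4]{BestvinaMess}. A separable metric space which is a countable union of compact sets of dimension less than $m$ has dimension less than $m$. A subset of $\RR^m$ of dimension $m$ has nonempty interior \cite[Theorems III.2 and IV.3]{HW}.
\item[(G5)] (Zassenhaus) There is an open neighborhood $W$ of the identity in $\SO_0(2,n)$ such that $\Delta\cap W$ generates a nilpotent group for every discrete subgroup $\Delta$ \cite[Theorem 8.16]{Raghunathan}.
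\end{itemize}

\subsection{Anosov representations}\label{sub:anosov}
Let $\sigma_1(g)\geq\sigma_2(g)\geq\cdots$ be the singular values of a matrix $g$, and put
\[
\kappa(g)=\frac{\sigma_2(g)}{\sigma_1(g)}=\frac{\|{\wedge^2}g\|}{\|g\|^2}.
\]
We use the following standard form of the definition. Its equivalence with that of \cite{Labourie,GW} is proved in \cite{KLP,BPS}.

\begin{defi}
A representation $\rho:\Gamma\to\SO_0(2,n)$ is \emph{Anosov} if there are $C,\varepsilon>0$ such that $\kappa(\rho(\gamma))\leq Ce^{-\varepsilon|\gamma|}$ for all $\gamma\in\Gamma$.
\end{defi}

This condition is invariant under conjugation, and it holds as soon as it holds on a finite index subgroup. As $\Gamma$ is torsion-free, it implies that $\rho$ is faithful and discrete. We also recall two facts.

\begin{itemize}
\item[(A1)] Anosov representations form an open subset of $\Hom(\Gamma,\SO_0(2,n))$. Each has a continuous equivariant boundary map from $\partial_\infty\Gamma$ to the space of isotropic lines, which depends continuously on the representation. This map is \emph{transverse}: distinct points are sent to non-orthogonal lines \cite{GW}.
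\item[(A2)] A closed, connected, transverse set of isotropic lines has a system of representatives whose pairwise scalar products are all negative, or all positive \cite[Proposition 1.10]{DGK}.
\end{itemize}

\section{Regular AdS domains}\label{sec:domains}

In this section $\Lambda$ is an achronal sphere which is not purely lightlike, and $G_\Lambda$ is its stabilizer in $\SO_0(2,n)$.

\subsection{The invisible domain}
The \emph{invisible domain} of $\Lambda$ is the $G_\Lambda$-invariant open set
\[
E=\{x\in\AdS_{n+1}\mid\sca{x}{\xi}<0\text{ for all }\xi\in\Lambda\}.
\]
The functions
\[
f^-(p)=\max_{v\in\SS^{n-1}}\big(f(v)-d(p,v)\big),\qquad
f^+(p)=\min_{v\in\SS^{n-1}}\big(f(v)+d(p,v)\big)
\]
are $1$-Lipschitz on the closed hemisphere, and both agree with $f$ on $\SS^{n-1}$.

\begin{lemma}\label{lem:E}
We have $f^-<f^+$ on $\DD^n$, and $X$ maps the domain
\[
\widetilde E=\{(\theta,p)\in\RR\times\DD^n\mid f^-(p)<\theta<f^+(p)\}
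\]
diffeomorphically onto $E$.
\end{lemma}

\begin{proof}
If $f^-(p)\geq f^+(p)$, there are $v,w\in\SS^{n-1}$ with
\[
d(v,p)+d(p,w)\leq f(v)-f(w)\leq d(v,w).
\]
Then $p$ lies on a minimizing arc from $v$ to $w$. As $p\notin\SS^{n-1}$, this forces $w=-v$ and $f(v)-f(-v)=\pi$, which is excluded.

Next, $\sca{X(\theta,p)}{\xi_v}$ has the sign of $\cos d(p,v)-\cos(\theta-f(v))$. It is negative exactly when $|\theta-2k\pi-f(v)|<d(p,v)$ for some integer $k$. This integer is unique and locally constant in $v$. Since $\SS^{n-1}$ is connected, $X(\theta,p)\in E$ if and only if $(\theta-2k\pi,p)\in\widetilde E$ for some $k$, which is again unique.
\end{proof}

In particular $E$ is a nonempty open subset of $\AdS_{n+1}$, so it spans $\RR^{2,n}$.

\subsection{An invariant hypersurface}
\begin{prop}\label{pro:S}
There is a $1$-Lipschitz function $u:\DD^n\to\RR$, with $f^-<u<f^+$, such that $S=\{X(u(p),p)\mid p\in\DD^n\}$ is $G_\Lambda$-invariant. Moreover $\sca{x}{y}\leq-1$ for all $x,y\in S$.
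\end{prop}

\begin{proof}
Let $V^+(x)$ and $V^-(x)$ be the volumes of the future and of the past of $x$ in the spacetime $E$. These functions are $G_\Lambda$-invariant. Identify $E$ with $\widetilde E$. Since $f^\pm$ are $1$-Lipschitz, the future of $(\theta,p)$ is the set of all $(\theta',p')$ with $\theta+d(p,p')<\theta'<f^+(p')$. Therefore
\[
V^+(\theta,p)=\int_{\DD^n}\max\big(0,\;f^+(p')-\theta-d(p,p')\big)\,\frac{\mathrm dp'}{h(p')^{n+1}}.
\]
The quantity $f^+(p')-\theta-d(p,p')$ is negative for $p'\in\SS^{n-1}$, because $\theta>f^-(p)$. So the integrand has compact support in $\DD^n$, locally uniformly in $(\theta,p)$. Hence $V^+$ is finite and continuous. It is positive and strictly decreasing along future timelike curves. It tends to $0$ as $\theta$ increases to $f^+(p)$, since the supports shrink and the quantity above is at most $f^+(p)-\theta$. The symmetric statements hold for $V^-$.

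It follows that $V^--V^+$ is strictly increasing along future timelike curves, and vanishes at exactly one point $(u(p),p)$ above each $p$. Its zero set $S$ is invariant. No two points of $S$ are timelike related in $E$, which means that $u$ is $1$-Lipschitz. The last assertion follows from \eqref{eq:product}.
\end{proof}

\subsection{Matrix norms and scalar products}
\begin{lemma}\label{lem:norm}
For every compact set $K\subset E$ there is $C>0$ such that
\[
C^{-1}\|g\|\leq1+|\sca{x}{gy}|\leq C\|g\|\qquad(g\in G_\Lambda,\ x,y\in K).
\]
In particular $G_\Lambda$ acts properly on $E$.
\end{lemma}

\begin{proof}
The upper bound is clear. Enlarge $K$ so that it contains a basis $(e_i)$ of $\RR^{2,n}$. We claim that there is $C_1$ with
\begin{equation}\label{eq:size}
\|y\|\leq C_1\big(1+|\sca{x}{y}|\big)\qquad(x\in K,\ y\in E).
\end{equation}
Otherwise there are $x_k\to x\in K$ and $y_k\in E$ such that $\|y_k\|\to\infty$ and $y_k/\|y_k\|$ converges to a vector $\eta$ orthogonal to $x$. This vector is nonzero, isotropic, and has nonpositive products with $\Lambda$. By Lemma~\ref{lem:max} it lies in $\cone$, which contradicts $x\in E$.

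Now let $x,y\in K$ and $g\in G_\Lambda$. Applying \eqref{eq:size} twice gives
\[
\|ge_i\|\leq C_1\big(1+|\sca{g^{-1}x}{e_i}|\big)\leq C_2\|g^{-1}x\|\leq C_1C_2\big(1+|\sca{x}{gy}|\big),
\]
whence the lower bound. Taking $x=gy$ shows that $\|g\|\leq 2C$ whenever $gK$ meets $K$.
\end{proof}

\section{Acausality of the limit set}\label{sec:acausal}

This section proves Theorem~\ref{thm:acausal}. Let $\rho$ and $\Lambda$ be as in its statement, and identify $\Gamma$ with $\rho(\Gamma)$. By Lemma~\ref{lem:norm}, the action of $\Gamma$ on the disk $S$ is proper. It is free since $\Gamma$ is torsion-free, hence cocompact by (G1). Let $o$ be the point of $S$ above the pole of $\DD^n$, and fix a compact set $K\subset S$ with $o\in K$ and $\Gamma K=S$.

The formula
\[
D(\alpha,\beta)=\log\|\alpha^{-1}\beta\|
\]
defines a left-invariant pseudo-metric on $\Gamma$, with finite balls. We write $\lesssim$, $\gtrsim$ and $\approx$ for inequalities and equalities which hold up to an \emph{additive} constant depending only on $\rho$, $\Lambda$ and $K$. Since $|\sca{x}{y}|\geq1$ on $S$, Lemma~\ref{lem:norm} gives
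\begin{equation}\label{eq:D}
D(\alpha,\beta)\approx\log|\sca{x}{y}|\qquad(x\in\alpha K,\ y\in\beta K).
\end{equation}

\subsection{Rough geodesics}
For $v\in\SS^{n-1}$ and $t\geq0$, the point of $S$ above $((\tanh t)\,v,1/\cosh t)\in\DD^n$ has the form
\[
c_v(t)=\big((\cosh t)\,e^{i\theta_v(t)},\,(\sinh t)\,v\big).
\]
These curves start at $o$ and cover $S$. As $f^-\leq u\leq f^+$, we have $c_v(t)/\cosh t\to\xi_v$ when $t\to\infty$. Finally,
\begin{equation}\label{eq:cosh}
\begin{split}
1\leq-\sca{c_v(s)}{c_v(t)}&=\cosh s\cosh t\,\cos(\theta_v(s)-\theta_v(t))-\sinh s\sinh t\\
&\leq\cosh(s-t).
\end{split}
\end{equation}

\begin{prop}\label{pro:geod}
There is $A>0$ such that any two elements of $\Gamma$ are the endpoints $g_0$, $g_T$ of a family $(g_t)_{0\leq t\leq T}$ in $\Gamma$ satisfying
\[
|s-t|-A\leq D(g_s,g_t)\leq|s-t|+A .
\]
Moreover, $D$ is quasi-isometric to the word metric.
\end{prop}

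We call such a family a \emph{rough geodesic}, and denote it by $[g_0,g_T]$.

\begin{proof}
By invariance it is enough to join $1$ to $\gamma\neq1$. Write $\gamma o=c_v(T)$, with $T>0$. Choose $g_t$ such that $c_v(t)\in g_tK$, with $g_0=1$ and $g_T=\gamma$. By \eqref{eq:D} and \eqref{eq:cosh},
\[
D(g_s,g_t)\lesssim|s-t|.
\]
On the other hand $\cosh t\leq\|c_v(t)\|\leq\|g_t\|\max_{x\in K}\|x\|$, so $D(1,g_t)\gtrsim t$. Hence, for $s\leq t$,
\[
D(g_s,g_t)\geq D(1,g_t)-D(1,g_s)\gtrsim t-s .
\]

Cutting $[0,T]$ into intervals of length at most $1$, we write $\gamma$ as a product of at most $T+1$ elements of the finite ball of radius $1+A$. So $|\gamma|$ is bounded by an affine function of $D(1,\gamma)$. Conversely, $D(1,\gamma)$ is at most a constant times $|\gamma|$, by the triangle inequality.
\end{proof}

\subsection{The ultrametric inequality}
\begin{prop}\label{pro:ultra}
There is $C>0$ such that, for all $\xi,\eta,\zeta\in\Lambda$,
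\[
|\sca{\xi}{\zeta}|\leq C\max\big(|\sca{\xi}{\eta}|,\,|\sca{\eta}{\zeta}|\big).
\]
\end{prop}

\begin{proof}
Let $(\alpha\cdot\beta)=\frac12\big(D(1,\alpha)+D(1,\beta)-D(\alpha,\beta)\big)$ be the Gromov product. We first recall the usual argument showing that
\begin{equation}\label{eq:gromov}
(\alpha\cdot\gamma)\gtrsim\min\big((\alpha\cdot\beta),(\beta\cdot\gamma)\big).
\end{equation}
Rough geodesics are uniform quasi-geodesics for the word metric. By (G2), the triangles they form are uniformly slim, for the word metric and hence for $D$. Following $[\alpha,\gamma]$ by unit steps, we therefore meet a point $\mu$ at bounded distance from both $[1,\alpha]$ and $[1,\gamma]$. Then
\begin{gather*}
D(1,\alpha)\approx D(1,\mu)+D(\mu,\alpha),\qquad D(1,\gamma)\approx D(1,\mu)+D(\mu,\gamma),\\
D(\alpha,\gamma)\approx D(\alpha,\mu)+D(\mu,\gamma),
\end{gather*}
so $(\alpha\cdot\gamma)\approx D(1,\mu)$. The point $\mu$ is also at bounded distance from $[\alpha,\beta]$ or from $[\beta,\gamma]$, say from the first. Then $D(\alpha,\beta)\approx D(\alpha,\mu)+D(\mu,\beta)$, and the triangle inequality gives $(\alpha\cdot\beta)\lesssim D(1,\mu)$. This proves \eqref{eq:gromov}.

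Now set
\[
\delta(x,y)=\frac{|\sca{x}{y}|}{|\sca{o}{x}|\,|\sca{o}{y}|}.
\]
By \eqref{eq:D}, we have $\log\delta(x,y)\approx-2(\alpha\cdot\beta)$ for $x\in\alpha K$ and $y\in\beta K$. So \eqref{eq:gromov} provides $C'$ such that
\[
\delta(x,z)\leq C'\max\big(\delta(x,y),\delta(y,z)\big)\qquad(x,y,z\in S).
\]
This inequality is unchanged when $x,y,z$ are rescaled. Since $c_v(t)/\cosh t\to\xi_v$, it extends to $\Lambda$ by continuity. To conclude, observe that $|\sca{o}{\cdot\,}|$ lies between two positive constants on the compact set $\Lambda$.
\end{proof}

\subsection{Absence of lightlike segments}
\begin{prop}\label{pro:acausal}
The sphere $\Lambda$ is acausal.
\end{prop}

\begin{proof}
Suppose that $\xi\neq\eta$ in $\Lambda$ are orthogonal. All the vectors $\eta-s\xi$, $s\geq0$, are then nonzero, isotropic and orthogonal to $\xi$. The set
\[
I=\{s\geq0\mid\eta-s\xi\in\cone\}
\]
is closed and contains $0$. It is bounded, because $\sca{o}{\eta-s\xi}>0$ for large $s$. Let $s$ be its maximum, and write $\eta-s\xi=\lambda\eta'$ with $\lambda>0$ and $\eta'\in\Lambda$.

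Since $\sca{\xi}{\eta'}=0$, Proposition~\ref{pro:ultra} gives $|\sca{\xi}{\zeta}|\leq C|\sca{\eta'}{\zeta}|$ for every $\zeta\in\Lambda$. Both products are nonpositive, so
\[
\sca{\eta'-C^{-1}\xi}{\zeta}\leq0\qquad(\zeta\in\Lambda).
\]
By Lemma~\ref{lem:max}, the vector $\eta'-C^{-1}\xi$ lies in $\cone$. This means that $s+\lambda/C\in I$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:acausal}}
It remains to prove that $\rho$ is Anosov.

\emph{Claim: $\kappa(\gamma)\to0$ as $\|\gamma\|\to\infty$ in $\Gamma$.}

Suppose that $\|\gamma_k\|\to\infty$ and that $\gamma_k/\|\gamma_k\|$ converges to a matrix $M$. We must show that $\sigma_2(M)=0$. For all $x,y$ we have $\sca{Mx}{My}=\lim\sca{x}{y}/\|\gamma_k\|^2=0$. If $x\in E$, then $\gamma_kx\in E$, so $Mx$ has nonpositive products with $\Lambda$. By Lemma~\ref{lem:max}, $M(E)$ is thus a set of pairwise orthogonal vectors of $\cone$. They are collinear, by Proposition~\ref{pro:acausal}. Since $E$ spans $\RR^{2,n}$, the matrix $M$ has rank one, and the claim follows.

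Choose $\ell>0$ so large that $\kappa(g)\leq e^{-2A-1}$ for every $g\in\Gamma$ with $\log\|g\|\geq\ell-A$. Let $(g_t)_{0\leq t\leq T}$ be a rough geodesic from $1$ to $\gamma$, and let $m=\lfloor T/\ell\rfloor$. Write $\gamma=\gamma_1\cdots\gamma_m\gamma'$, where $\gamma_j=g_{(j-1)\ell}^{-1}\,g_{j\ell}$ and $\gamma'=g_{m\ell}^{-1}\,\gamma$. By Proposition~\ref{pro:geod},
\[
\|{\wedge^2}\gamma_j\|=\kappa(\gamma_j)\|\gamma_j\|^2\leq e^{2\ell-1},\qquad
\|{\wedge^2}\gamma'\|\leq e^{2(T-m\ell)+2A},\qquad
\|\gamma\|^2\geq e^{2T-2A}.
\]
Multiplying these estimates, we get
\[
\kappa(\gamma)=\frac{\|{\wedge^2}\gamma\|}{\|\gamma\|^2}\leq e^{4A-m}.
\]
Finally $m\geq(D(1,\gamma)-A)/\ell-1$ grows at least linearly with $|\gamma|$, again by Proposition~\ref{pro:geod}. Hence $\rho$ is Anosov. \qed

\section{Limits of Anosov representations}\label{sec:limits}

We now deduce Theorems~\ref{thm:closed} and~\ref{thm:main}. We have to check that the hypotheses of Theorem~\ref{thm:acausal} hold for a limit of Anosov representations.

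\subsection{Discreteness and non-degeneracy}
The first lemma is classical (see \cite[Lemma 1.1]{GoldmanMillson}).

\begin{lemma}\label{lem:df}
A limit $\rho$ of faithful and discrete representations $\rho_k:\Gamma\to\SO_0(2,n)$ is faithful and discrete.
\end{lemma}

\begin{proof}
Otherwise, we can choose $\gamma\neq1$ with $\rho(\gamma)$ so close to the identity that $\rho(\gamma)$ and all the $\rho(s\gamma s^{-1})$, where $s$ runs over the generators, lie in the neighborhood $W$ of (G5). The same is then true for $\rho_k$ when $k$ is large. So $\gamma$ and $s\gamma s^{-1}$ generate a nilpotent, hence cyclic, subgroup of $\Gamma$. It follows that every generator $s$ preserves the pair of fixed points of $\gamma$ in $\partial_\infty\Gamma$. This contradicts (G3).
\end{proof}

\begin{lemma}\label{lem:notpure}
A faithful and discrete representation $\rho:\Gamma\to\SO_0(2,n)$ preserves no purely lightlike achronal sphere.
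\end{lemma}

\begin{proof}
Suppose that $\rho$ preserves $\Lambda$ and that $f(v_0)-f(-v_0)=\pi$. As $f$ is $1$-Lipschitz, $f(v)=f(v_0)-d(v_0,v)$ for all $v$. So $\pm\xi_{v_0}$ is the only pair of opposite points in $\Lambda$, and the isotropic line $l=\RR\xi_{v_0}$ is invariant.

Write $\RR^{2,n}=l\oplus\RR^{1,n-1}\oplus l'$, with $l'$ isotropic and $\RR^{1,n-1}=(l\oplus l')^\perp$. In this decomposition $\rho$ is block upper triangular. Let $a_t=\operatorname{diag}(e^{-t},\mathrm{Id},e^{t})$. As $t\to+\infty$, the conjugates $a_t\rho a_t^{-1}$ converge to the block diagonal part $\rho'$ of $\rho$. By Lemma~\ref{lem:df}, $\rho'$ is faithful and discrete. It takes values in $\RR^*\times\mathrm O(1,n-1)$, which acts properly and isometrically on $\RR\times\HH^{n-1}$. By (G1) the resulting action of $\Gamma$ is cocompact. Hence $\Gamma$ is quasi-isometric to $\RR\times\HH^{n-1}$. This space contains a Euclidean plane, so $\Gamma$ is not hyperbolic, a contradiction.
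\end{proof}

\subsection{The limit set of an Anosov representation}
The boundary map of (A1) takes its values among lines, whereas $\Ein_n$ consists of half-lines. The next lemma reconciles the two points of view (compare \cite[Corollary 11.10]{DGK2}). When $n=2$, let $\iota$ be the map exchanging the two factors of $\CC\times\RR^2$. It reverses the sign of the scalar product. Conjugation by $\iota$ preserves $\SO_0(2,2)$ and singular values.

\begin{lemma}\label{lem:sphere}
Let $\rho:\Gamma\to\SO_0(2,n)$ be Anosov. Up to conjugating $\rho$ by $\iota$ when $n=2$, the image $L$ of the boundary map lifts to an acausal sphere $\Lambda$, and there is a morphism $\chi:\Gamma\to\{\pm1\}$ such that $\rho(\gamma)\cone=\chi(\gamma)\cone$ for all $\gamma$.
\end{lemma}

\begin{proof}
We first show that $L\simeq\partial_\infty\Gamma$ is a closed connected $(n-1)$-manifold. Fix $l\in L$. The isotropic lines which are not orthogonal to $l$ form a Minkowski chart $\RR^{1,n-1}$, in which two points are orthogonal exactly when their difference is isotropic. By transversality, $L\setminus\{l\}$ lies in this chart, and the linear projection $\RR^{1,n-1}\to\RR^{n-1}$ along an isotropic direction is injective on it. By (G4), some compact set $N\subset L\setminus\{l\}$ has dimension at least $n-1$, and its projection contains an open ball. The preimage of this ball in $L\setminus\{l\}$ is contained in $N$, so it is an open subset of $L$ homeomorphic to $\RR^{n-1}$. By minimality, $L$ is a closed $(n-1)$-manifold. The stabilizer of a component has finite index in $\Gamma$ and also acts minimally, so $L$ is connected.

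By (A2), $L$ has a lift $\Lambda\subset\SS^1\times\SS^{n-1}$ on which the products of distinct points have a constant sign. Pairing with fixed points of $\Lambda$ shows that this lift is continuous, and that $\pm\Lambda$ are the only lifts with this sign. This gives $\chi$.

Suppose that the sign is positive. Two points with the same coordinate in $\SS^1$ have nonpositive product, so $\Lambda$ embeds in $\SS^1$. Then $n=2$, and conjugating by $\iota$ makes the sign negative.

Suppose that the sign is negative. Two points with the same coordinate in $\SS^{n-1}$ have nonnegative product, so $\Lambda$ embeds in $\SS^{n-1}$. By invariance of domain, this embedding is onto. Thus $\Lambda$ is the graph of a map $\SS^{n-1}\to\SS^1$, which strictly decreases distances since products are negative. Such a map takes no two opposite values. It is therefore not surjective, and it lifts to a $1$-Lipschitz function $f:\SS^{n-1}\to\RR$.
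\end{proof}

\begin{remark}\label{rk:type}
The sign and the morphism $\chi$ are locally constant functions of $\rho$, by (A1). Indeed, let $x,y,z$ represent the images of three fixed distinct points of $\partial_\infty\Gamma$. The sign is that of $\sca{x}{y}\sca{y}{z}\sca{z}{x}$. If the points are chosen so that $\rho(\gamma)x$ and $y$ are not collinear, then $\chi(\gamma)$ is the sign of $\sca{\rho(\gamma)x}{y}\sca{x}{y}$. Consequently, Theorem~\ref{thm:closed} also holds under the convention of \cite{Barbot}, where the boundary map of an Anosov representation goes to $\Ein_n$ and has acausal image.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:closed}}
Openness is part of (A1). Let $(\rho_k)$ be a sequence of Anosov representations converging to $\rho$. We apply Lemma~\ref{lem:sphere} to each of them. Pass to a subsequence and, if necessary, conjugate all the representations by $\iota$. Since there are only finitely many morphisms $\Gamma\to\{\pm1\}$, we may then assume that there is a subgroup $\Gamma'$ of index at most $2$ such that every $\rho_k(\Gamma')$ preserves an acausal sphere $\Lambda_k$. By (G1), $\Gamma'$ satisfies our standing assumptions.

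The sphere $\Lambda_k$ is defined by a $1$-Lipschitz function $f_k$, which we may normalize so that it takes a value in $[0,2\pi]$. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_k)$ converges uniformly. The limit defines an achronal sphere $\Lambda$ preserved by $\rho(\Gamma')$. The restriction of $\rho$ to $\Gamma'$ is faithful and discrete by Lemma~\ref{lem:df}, and $\Lambda$ is not purely lightlike by Lemma~\ref{lem:notpure}. By Theorem~\ref{thm:acausal}, this restriction is Anosov, and therefore so is $\rho$.

The set of Anosov representations is thus open and closed in $\Hom(\Gamma,\SO_0(2,n))$. Being invariant under conjugation, it projects to an open and closed subset of $\Rep(\Gamma,\SO_0(2,n))$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
A torsion-free cocompact lattice $\Gamma$ of $\SO_0(1,n)$ is hyperbolic and has cohomological dimension $n$. A Fuchsian representation preserves, after conjugation, the acausal sphere defined by $f=0$. It is therefore Anosov, by Theorem~\ref{thm:acausal}. Its limit set is this sphere, so its sign is negative and its morphism $\chi$ is trivial. By Theorem~\ref{thm:closed} and Remark~\ref{rk:type}, every representation in its connected component is Anosov and preserves an acausal sphere. Such a representation is faithful and discrete, hence quasi-Fuchsian. \qed

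\begin{thebibliography}{BHM11}

\bibitem[Bar15]{Barbot}
T.~Barbot, \emph{Deformations of Fuchsian AdS representations are quasi-Fuchsian}, J. Differential Geom. \textbf{101} (2015), 1--46. Theorem numbers refer to arXiv:1301.4309.

\bibitem[BM12]{BM}
T.~Barbot and Q.~M\'erigot, \emph{Anosov AdS representations are quasi-Fuchsian}, Groups Geom. Dyn. \textbf{6} (2012), 441--483.

\bibitem[BM91]{BestvinaMess}
M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[BK23]{BK}
J.~Beyrer and F.~Kassel, \emph{$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces}, arXiv:2305.15031.

\bibitem[BHM11]{BHM}
S.~Blach\`ere, P.~Ha\"{\i}ssinsky and P.~Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 683--721.

\bibitem[BPS19]{BPS}
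J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro82]{Brown}
K.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[DGK17]{DGK2}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

\bibitem[DGK18]{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompactness in pseudo-Riemannian hyperbolic spaces}, Geom. Dedicata \textbf{192} (2018), 87--126.

\bibitem[Ger70]{Geroch}
R.~Geroch, \emph{Domain of dependence}, J. Math. Phys. \textbf{11} (1970), 437--449.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

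\bibitem[GM16]{GM}
O.~Glorieux and D.~Monclair, \emph{Critical exponent and Hausdorff dimension in pseudo-Riemannian hyperbolic geometry}, arXiv:1606.05512.

\bibitem[GM87]{GoldmanMillson}
W.~Goldman and J.~Millson, \emph{Local rigidity of discrete groups acting on complex hyperbolic space}, Invent. Math. \textbf{88} (1987), 495--520.

\bibitem[GW12]{GW}
O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[HW41]{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[KLP18]{KLP}
M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem[Lab06]{Labourie}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

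\bibitem[Mes07]{Mess}
G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Rag72]{Raghunathan}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[SST23]{SST}
A.~Seppi, G.~Smith and J.~Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, arXiv:2305.15103.

\bibitem[Tso20]{Tsouvalas}
K.~Tsouvalas, \emph{Anosov representations, strongly convex cocompact groups and weak eigenvalue gaps}, arXiv:2008.04462.

\end{thebibliography}

\end{document}
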